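\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{discussion}{\par\noindent\textbf{Discussion: }}{\hfill$\triangle$\par\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ux}{\underline x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cherries}{\mathsf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Subtree counts in random cladograms:\\ which consistent models are normal}
\author{Claude}
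\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ford proved that the number of cherries in the alpha model is asymptotically normal, with linear mean and variance. This paper treats every subtree shape and every sampling consistent, Markovian self-similar model. A condition on the splitting measure is shown to be necessary and sufficient for all subtree counts to be jointly normal with linear means and variances. No regularity is assumed. When the splitting measure has a regular density, normality under an arbitrary scaling holds exactly when an explicit function has no zero with real part in $(\frac12,1)$. In the alpha model all subtree counts are jointly normal for every $\alpha<1$. In the beta model of Aldous they are normal exactly when $\beta\le\beta_c$ or $\beta=\infty$, where $58<\beta_c<59$. Finally, the criterion by zeros is shown to fail without regularity: in one model the cherry count is normal although its variance is $n^{2-o(1)}$ along a subsequence.
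\end{abstract}
\tableofcontents

\section{Introduction}

One way to compare a cladogram with a probability model is to count how often a small shape occurs as the whole subtree below a vertex. The shapes with two and three leaves are the cherry and the pitchfork. Extending work of McKenzie and Steel \cite{MS}, Ford \cite{Ford} proved that in his alpha model, with $0\le\alpha<1$, the number of cherries is asymptotically normal with mean and variance of order $n$. This paper determines how far that theorem extends.

The alpha model is Markovian self-similar, so the two sides of the first split are independent smaller trees from the same model. It is also deletion stable, or sampling consistent, so removing a random leaf gives a tree from the same model. Here a \emph{model} is any sequence of distributions with these two properties. Models form an infinite dimensional family, which includes the beta model of Aldous \cite{Aldous}. Each is described by a splitting measure $\nu$ and an erosion rate \cite{HMPW}.

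For general $\alpha$, the closest earlier result is the joint normality of cherries and pitchforks, due to Kaur, Choi and Wu \cite{KCW}. Counts of arbitrary shapes are known to be normal for the Yule model \cite{HJ}, the Uniform model \cite{JansonGW} and Patricia tries \cite{Ischebeck,JansonFringe}. Brandenberger, Chin and Mossel \cite{BCM} added the critical beta model; see also \cite{Svihla}. These cases include $\beta=0,-\frac32,\infty$ and $-1$. For split trees, which cover the case of finite $\nu$, Holmgren, Ischebeck and Janson \cite{HIJ} proved a law of large numbers and conjectured that normality is typical.

The idea that normality depends on whether a characteristic equation has roots beyond the line $\Re z=\frac12$ is well established. For fragmentation trees it is due to Dean and Majumdar \cite{DM} and Janson and Neininger \cite{JN}, and it has been developed for general branching processes in \cite{CCH,IKM}. In the present setting that theory corresponds to finite $\nu$. The measure is infinite for every $0<\alpha<1$ and every $\beta\le-1$. For $\alpha\ge\frac12$ the integral defining the characteristic equation diverges on the line $\Re z=\frac12$.

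Section \ref{s:basic} gives the definitions. Section \ref{s:poisson} derives equations for the cumulants of a subtree count when the number of leaves is Poisson.

Section \ref{s:main} contains the main result, Theorem \ref{t:main}. It identifies, among all models, those in which every subtree count satisfies the conclusion of Ford's theorem. In these models the counts are jointly normal, with non-singular covariance.

In Section \ref{s:regular} any centering and scaling is allowed, and $\nu$ is assumed to have a regular density. Theorem \ref{t:regular} gives the order of the variance and decides normality in every such case, including the boundary case.

Section \ref{s:examples} applies these results to the whole alpha family and the whole beta family. The beta family is shown to lose normality at a single finite parameter value.

These theorems suggest one criterion for all models and all scalings. Section \ref{s:exotic} disproves it. No replacement is offered, so irregular models at non-linear scales remain unclassified.

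\section{Basic definitions and constructions}
\label{s:basic}

Leaf labels play no part in what follows, so all trees are \emph{tree shapes}: unlabeled rooted binary trees. The number of leaves of $t$ is $|t|$. The letters $c,C$ denote positive constants which may change from line to line, and $a_n\asymp b_n$ means that $c\le a_n/b_n\le C$ for large $n$. A sequence $X_n$ is \emph{asymptotically normal} if $(X_n-a_n)/s_n\to\cN(0,1)$ in distribution for some $a_n$ and $s_n>0$.

\subsection{Models and their splitting measures}

Let $P_n$ be the distribution on shapes with $n$ leaves, and let $T_n$ have law $P_n$. Markovian self-similarity says that $T_n$ is the root join of independent trees with laws $P_a$ and $P_b$, where the split $a+b=n$ is chosen with a symmetric probability $q(a,b)$. Deletion stability says that removing a uniform leaf from $T_n$ leaves a tree with law $P_{n-1}$. The following is the binary case of \cite[Theorem 1]{HMPW}; see also \cite{MPW}.

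\begin{proposition}
The split distributions of models are exactly those given, for $a,b\ge1$ and $n=a+b$, by
\begin{equation}\label{e:q}
\lambda(n)q(a,b)=\binom na\int x^a(1-x)^b\,\nu(dx)+\frac{c_0n}{2}\bigl(1_{a=1}+1_{b=1}\bigr).
\end{equation}
Here $c_0\ge0$, the measure $\nu$ on $(0,1)$ is invariant under $x\mapsto1-x$ and has $\int x(1-x)\,\nu(dx)<\infty$, the pair $(c_0,\nu)$ is not zero, and $\lambda(n)$ is the normalizing constant.
\end{proposition}

Put
\[
D_z(x)=1-x^z-(1-x)^z,\qquad \lambda(z)=c_0z+\int D_z\,d\nu .
\]
This agrees with $\lambda(n)$ above, and $\Re\lambda(z)>0$ when $\Re z>1$. The \emph{entropy} of the model is $m=\infty$ if $c_0>0$, and otherwise
\[
m=-\int\bigl(x\log x+(1-x)\log(1-x)\bigr)\,\nu(dx)\in(0,\infty].
\]
If $m<\infty$ then $\nu\ne0$, so every shape has positive probability. Write $\ux=\min(x,1-x)$, which is $\nu$-integrable. The norm of $L^2(\nu)$ is $\|\cdot\|$, and the $L^2$ norm of a random variable is $\|\cdot\|_2$.

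\subsection{Subtree counts}

For $|t|\ge2$, let $F_t(T)$ be the number of vertices of $T$ below which the subtree is $t$.

\begin{definition}
A \emph{local statistic of range $\ell$} is a real linear combination $X=\sum_{2\le|t|\le\ell}f(t)F_t$. Write $X_n=X(T_n)$, with $X_0=0$, and let $\mu_n$ and $\sigma_n^2$ be its mean and variance.
\end{definition}

Removing a leaf changes $X$ by at most $L=2\ell\max|f|$. By deletion stability the trees $T_n$ can therefore be coupled so that
\begin{equation}\label{e:lip}
|X_n-X_{n'}|\le L|n-n'|.
\end{equation}
The same bound follows for $|\mu_n-\mu_{n'}|$ and $|\sigma_n-\sigma_{n'}|$.

Let $g_k(n)$ be the expected number of subtrees of $T_n$ with $k$ leaves, where $k\ge2$. Self-similarity gives $\E F_t(T_n)=P_k(t)g_k(n)$ when $|t|=k$.

\subsection{Cutting a tree into blocks}
\label{s:blocks}

A cut of the following kind is used in \cite{JansonFringe} to prove a law of large numbers. For $K\ge\ell$, the \emph{blocks} of $T_n$ are its maximal subtrees with at most $K$ leaves. Given their sizes $n_1,n_2,\dots$, they are independent with laws $P_{n_j}$. Thus $X_n$ is conditionally a sum of independent variables bounded by $LK$, with conditional variance
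\[
V_n^K=\sum_j\sigma_{n_j}^2 .
\]
This is itself a local statistic: give a shape with first split $(a,b)$ and $a+b\le K$ the coefficient $\sigma_{a+b}^2-\sigma_a^2-\sigma_b^2$. Define
\[
h_k=\sigma_k^2-\sum_{a+b=k}q(a,b)(\sigma_a^2+\sigma_b^2).
\]
The law of total variance shows that $h_k\ge0$ for $k>\ell$. Also
\begin{equation}\label{e:R}
\E V_n^K=\sum_{2\le k\le K}h_kg_k(n),\qquad
R_n^K:=\sigma_n^2-\E V_n^K=\sum_{k>K}h_kg_k(n),
\end{equation}
where the second formula uses $V_n^K=\sigma_n^2$ for $K\ge n$. The remainder $R_n^K$ is the variance of the conditional mean of $X_n$.

\section{Trees with a Poisson number of leaves}
\label{s:poisson}

A Poisson number of leaves splits into independent Poisson numbers. This standard device turns the recurrences for moments into renewal equations.

Let $N$ be Poisson with mean $y$ and independent of the trees, and let $\pi_k(y)=\Pp(N=k)$. The Poisson transform of a sequence $r_n$ of polynomial growth is $\tilde r(y)=\E r_N$. Let $\kappa_j(y)$ be the $j$-th cumulant of $X_N$. Then $\kappa_1=\tilde\mu$ and
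\begin{equation}\label{e:v}
\kappa_2=\widetilde{\sigma^2}+v,\qquad\text{where } v(y)=\Var\mu_N\le L^2y .
\end{equation}
By \eqref{e:lip},
\begin{equation}\label{e:depo}
\|X_N-X_{\lfloor y\rfloor}\|_2\le L\sqrt{y+1}.
\end{equation}

\subsection{Equations for the cumulants}

Call $\phi$ \emph{admissible} if it is smooth on $[0,\infty)$ and $\phi(0)=\phi'(0)=0$. All the $\kappa_j$ are admissible. Call an admissible function \emph{negligible} if it and all its derivatives decay exponentially. Define
\[
\delta\phi(y)(x)=\phi(y)-\phi(xy)-\phi((1-x)y),\qquad
\cL\phi(y)=c_0y\phi'(y)+\int\delta\phi(y)\,d\nu .
\]

\begin{lemma}\label{l:cumulants}
(i) If $r_0=r_1=0$, then $\cL\tilde r$ is the Poisson transform of the sequence $\lambda(n)\sum_{a+b=n}q(a,b)(r_n-r_a-r_b)$, taken to be zero for $n<2$.

(ii) Suppose $c_0=0$ and $j\ge1$. The coefficient of $\theta^j$ in the formal series $\exp\bigl(-\sum_{i\ge1}\delta\kappa_i(y)\,\theta^i/i!\bigr)$ has a $\nu$-integral which is a negligible function of $y$.
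\end{lemma}
\begin{proof}
Let $A,B$ be independent Poisson variables with means $xy$ and $(1-x)y$. Then $\delta\tilde r(y)(x)=\E(r_{A+B}-r_A-r_B)$, and only $A,B\ge1$ contribute. Conditioning on $A+B$ and integrating over $x$ gives the contribution of the first term of \eqref{e:q}. The second term contributes $c_0n(r_n-r_{n-1})$, whose transform is $c_0y\tilde r'(y)$.

For (ii), let $\Psi_n=\sum_j\E X_n^j\,\theta^j/j!$. The same argument shows that
\[
\int\bigl(\tilde\Psi(xy)\tilde\Psi((1-x)y)-\tilde\Psi(y)\bigr)\nu(dx)
\]
is the transform of $\lambda(n)\sum q(a,b)(\Psi_a\Psi_b-\Psi_n)$, which vanishes unless $2\le n\le\ell$. Divide by $\tilde\Psi(y)$. The coefficients of $1/\tilde\Psi$ and their derivatives grow at most polynomially.
\end{proof}

In other words, for $c_0=0$ and $j\ge2$,
\begin{equation}\label{e:cum}
\cL\kappa_j=\int B_j(\delta\kappa_1,\dots,\delta\kappa_{j-1})\,d\nu+\text{a negligible function},
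\end{equation}
where each monomial of the polynomial $B_j$ has at least two factors, with indices adding up to $j$. For $j=2$ the integral is
\[
\cE(y)=\|\delta\kappa_1(y)\|^2 .
\]

\subsection{Solving the equations}

Write $\phi^*(u)=e^{-u}\phi(e^u)$, so that $\int\phi^*(u)\,du=\int_0^\infty\phi(y)y^{-2}dy$. Let $\Pi$ be the image of $2x\,\nu(dx)$ under $x\mapsto-\log x$. By symmetry of $\nu$,
\begin{equation}\label{e:gen}
(\cL\phi)^*(u)=c_0\phi^*(u)+c_0(\phi^*)'(u)+\int\bigl(\phi^*(u)-\phi^*(u-s)\bigr)\Pi(ds).
\end{equation}
Let $\xi$ be the subordinator with L\'evy measure $\Pi$, drift $c_0$ and killing rate $c_0$. This is the tagged fragment of fragmentation theory \cite{Bertoin}. When $c_0=0$ its mean is $\int s\,\Pi(ds)=m$. Let $U=\int_0^\infty\Pp(\xi_r\in\cdot)\,dr$.

The right side of \eqref{e:gen} is minus the generator of $u-\xi$ applied to $\phi^*$. For admissible $\phi$, both $\phi^*$ and its derivative are $O(e^u)$ as $u\to-\infty$. Dynkin's formula therefore gives
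\begin{equation}\label{e:inv}
\phi^*=U*(\cL\phi)^*,\qquad\text{that is,}\qquad \phi(y)=\int e^s\,\cL\phi(ye^{-s})\,U(ds).
\end{equation}

The model is \emph{lattice} if $c_0=0$ and $\Pi$ is carried by $d\mathbb Z$ for some $d>0$, which is taken maximal. Apart from a unit mass at zero, $U$ is the renewal measure of the law of $\xi$ at an independent standard exponential time. Hence $\sup_uU[u,u+1]<\infty$, and the key renewal theorem \cite[Chapter XI]{Feller} applies. If $\psi$ is continuous and directly Riemann integrable, then $U*\psi$ is bounded, and as $u\to\infty$
\[
U*\psi(u)=o(1)+
\begin{cases}
0& m=\infty,\\
m^{-1}\int\psi& m<\infty,\text{ non-lattice},\\
m^{-1}d\sum_{j\in\mathbb Z}\psi(u-jd)& m<\infty,\text{ lattice}.
\end{cases}
\]
To treat the last two cases together, call a function on $\mathbb R$ \emph{steady} if it is bounded and equals $p(u)+o(1)$ as $u\to+\infty$. Here $p$ must be constant in the non-lattice case, and continuous with period $d$ in the lattice case. Linear combinations and products of steady functions are steady. When $m<\infty$, \eqref{e:cum} and \eqref{e:inv} give
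\begin{equation}\label{e:var}
\kappa_2^*=U*\cE^*+\text{a steady function}.
\end{equation}

\subsection{The mean and a law of large numbers}

Lemma \ref{l:cumulants}(i) gives $\cL\tilde g_k=\lambda(k)\pi_k$. Thus
\begin{equation}\label{e:g}
\begin{split}
\tilde g_k(y)&=\lambda(k)\int e^s\pi_k(ye^{-s})\,U(ds),\\
g_k(n)&=\lambda(k)\int e^s\,\Pp(\mathrm{Bin}(n,e^{-s})=k)\,U(ds).
\end{split}
\end{equation}
For beta models the second formula appears in \cite{AJ,CMS}. Since $y\pi_k'=k\pi_k-(k+1)\pi_{k+1}$,
\begin{equation}\label{e:span}
\kappa_1\text{ and }y\kappa_1'\text{ are linear combinations of }\tilde g_2,\dots,\tilde g_{\ell+1}.
\end{equation}
Also $\int e^{-(z-1)s}U(ds)=1/\lambda(z)$, so for $1<\Re z<2$
\begin{equation}\label{e:mellin}
\int_0^\infty\tilde g_k(y)y^{-z-1}dy=\frac{\lambda(k)}{k!}\,\frac{\Gamma(k-z)}{\lambda(z)} .
\end{equation}

\begin{lemma}\label{l:mean}
If $m=\infty$ then $g_k(n)=o(n)$. If $m<\infty$ then:
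\begin{itemize}
\item[(i)] $\tilde g_k^*$ is steady and $g_k(n)/n=p_k(\log n)+o(1)$, where $p_k$ is positive, constant or continuous and $d$-periodic, with average $\lambda(k)/(mk(k-1))$;
\item[(ii)] for every local statistic, $v^*$ is steady and $\sigma_n=o(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
The statements about $g_k$ follow from \eqref{e:g}, the renewal theorem and \eqref{e:depo}, since $\int\pi_k^*=1/(k(k-1))$. By \eqref{e:span}, $\kappa_1^*(u)$ and $\kappa_1'(e^u)$ are then steady.

The second difference in $n$ of $\Pp(\mathrm{Bin}(n,p)=k)$ has modulus at most $2p^2\Pp(\mathrm{Bin}(n,p)\le k)\le2^{k+1}p^2e^{-np/2}$. By \eqref{e:g}, the second difference of $\mu_n$ is $O(1/n)$. With $n=\lfloor y\rfloor$, and using \eqref{e:lip} when $N<n/2$, this gives
\[
\mu_N=\mu_n+(N-n)(\mu_{n+1}-\mu_n)+O((N-n)^2/n).
\]
The error is bounded in $L^2$. Since $y\kappa_1'(y)=\operatorname{Cov}(\mu_N,N)$, it follows that $v(y)=y\kappa_1'(y)^2+O(\sqrt y)$. Hence $v^*$ is steady.

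Next, $|\delta\kappa_1(y)|\le2Ly\ux$. Steadiness of $\kappa_1^*$ gives $\delta\kappa_1(y)(x)=o(y)$ for $\nu$-almost every $x$. Dominated convergence gives $\cE(y)=o(y^2)$, and then $\kappa_2(y)=o(y^2)$ by \eqref{e:var}. Now apply \eqref{e:depo}.
\end{proof}

\section{The models with linear normal limits}
\label{s:main}

This section decides which models share the behavior found by Ford. The relevant object is the function
\[
G(z)=D_z/\lambda(z),
\]
which is holomorphic on $\Re z>1$ with values in $L^2(\nu)$.

\begin{definition}
For $k\ge2$, a model satisfies $(H_k)$ if $m<\infty$, the function $G$ extends holomorphically to $\Re z>\frac12$, and
\[
\sup_{1/2<s<3/2}\ \int_{-\infty}^\infty|\Gamma(k-s-\ii\theta)|^2\,\|G(s+\ii\theta)\|^2\,d\theta<\infty .
\]
\end{definition}

The gamma factor decays exponentially in $|\theta|$, so a polynomial bound on $\|G\|$ in the strip is enough for every $k$. Note that $(H_{k+1})$ implies $(H_k)$.

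\begin{theorem}\label{t:main}
For any model, the following are equivalent.
\begin{itemize}
\item[(a)] For each shape $t$ with $|t|\ge2$ there are $a_n\asymp n$ and $s_n\asymp\sqrt n$ such that $(F_t(T_n)-a_n)/s_n\to\cN(0,1)$.
\item[(b)] For any distinct shapes $t_1,\dots,t_r$ with at least two leaves, let $\mathbf F_n=(F_{t_i}(T_n))_{i\le r}$ have covariance matrix $\Sigma_n$. Then the entries of $\E\mathbf F_n$ and the eigenvalues of $\Sigma_n$ are all $\asymp n$, and
\[
\Sigma_n^{-1/2}(\mathbf F_n-\E\mathbf F_n)\longrightarrow\cN(0,I_r).
\]
\item[(c)] The model satisfies $(H_k)$ for every $k\ge2$.
\end{itemize}
For a single shape with $k$ leaves, the assertion in (a) implies $(H_k)$ and is implied by $(H_{k+1})$. If (c) holds and the model is not lattice, then $\Sigma_n/n$ converges, and every local statistic satisfies
\[
\frac{\sigma_n^2}{n}\longrightarrow\frac1m\sum_{k\ge2}\frac{\lambda(k)h_k}{k(k-1)} .
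\]
\end{theorem}

The proof first translates $(H_k)$ into integrability of $\cE^*$. Both directions then use the blocks of Section \ref{s:blocks}.

\subsection{The meaning of the condition}

\begin{lemma}\label{l:PW}
If $m<\infty$, then $(H_k)$ holds if and only if
\[
\int_0^\infty\|\delta\tilde g_k(y)\|^2y^{-2}dy<\infty .
\]
\end{lemma}
\begin{proof}
The bound $\|\delta\tilde g_k(y)\|\le C\min(y,y^2)$ always holds. By \eqref{e:mellin}, the Mellin transform $\int\delta\tilde g_k(y)y^{-z-1}dy$ equals $\hat G(z)=\lambda(k)\Gamma(k-z)G(z)/k!$ for $1<\Re z<2$.

If the stated integral is finite, then this transform converges for $\frac12<\Re z<2$. It extends $G$, since $1/\Gamma$ is entire. Plancherel's identity
\[
\frac1{2\pi}\int\|\hat G(s+\ii\theta)\|^2d\theta=\int_0^\infty\|\delta\tilde g_k(y)\|^2y^{-2s-1}dy
\]
then gives $(H_k)$.

Conversely, by the Paley--Wiener theorem, a holomorphic Hilbert space valued function on a strip, with bounded $L^2$ norms on vertical lines, is the $L^2$ Mellin transform of a single function on all those lines. Under $(H_k)$ that function is $\delta\tilde g_k$, by uniqueness. So the identity holds for $\frac12<s<\frac32$. Let $s\downarrow\frac12$.
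\end{proof}

\subsection{The condition is necessary}

\begin{proposition}\label{p:nec}
If the assertion in (a) holds for a shape $t$, then $(H_{|t|})$ holds.
\end{proposition}
\begin{proof}
Take $X=F_t$. As $X_n\ge0$ and $a_n\asymp n$, the mean is at least $cn$ for large $n$. So $P_{|t|}(t)>0$, and $m<\infty$ by Lemma \ref{l:mean}. Choose $A$ with $\Pp(|X_n-a_n|\le A\sqrt n)\ge\frac12$ for large $n$.

Fix $K\ge|t|$. By \eqref{e:R} and Lemma \ref{l:mean}(i), along some subsequence
\[
\frac{\E V_n^K}{n}\longrightarrow S\ge\frac1m\sum_{2\le k\le K}\frac{\lambda(k)h_k}{k(k-1)} .
\]
Lemma \ref{l:mean}(ii), applied to the local statistic $V_n^K$, shows that $V_n^K/n\to S$ in probability. If $S>0$, the Berry--Esseen theorem, applied conditionally on the block sizes, gives
\[
\Pp(|X_n-a_n|\le A\sqrt n)\le\frac{2A}{\sqrt{2\pi S}}+o(1).
\]
Thus $S\le3A^2$, whatever the value of $K$. As $h_k\ge0$ for $k>|t|$, the series $\sum\lambda(k)|h_k|/k^2$ converges. By Lemma \ref{l:cumulants}(i), $\cL\widetilde{\sigma^2}=\sum\lambda(k)h_k\pi_k$, so $(\cL\widetilde{\sigma^2})^*$ is integrable.

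By \eqref{e:gen} and \eqref{e:v}, for every $u$,
\[
\int_{-\infty}^u(\cL v)^*=\int\Pi(ds)\int_{u-s}^uv^*\le mL^2 .
\]
By \eqref{e:v} and \eqref{e:cum}, $\cE$ differs from $\cL\widetilde{\sigma^2}+\cL v$ by a negligible function. So the non-negative function $\cE^*$ is integrable, and Lemma \ref{l:PW} applies.
\end{proof}

\subsection{The condition is sufficient}

The main step is to show that the splits above the blocks carry little variance.

\begin{lemma}\label{l:tail}
Assume $(H_{\ell+1})$ and let $X$ have range $\ell$. Then $\sigma_n^2=O(n)$ and $\lim_{K\to\infty}\limsup_nR_n^K/n=0$.
\end{lemma}
\begin{proof}
Put $H(u)=e^{-u/2}\delta\kappa_1(e^u)$. By \eqref{e:span} and Lemma \ref{l:PW}, both $\|H\|^2$ and $\|H'\|^2$ are integrable. So $\cE^*=\|H\|^2$ is integrable and of bounded variation, hence directly Riemann integrable. By \eqref{e:var}, $\kappa_2^*$ is steady, and \eqref{e:depo} gives $\sigma_n^2=O(n)$. By \eqref{e:R}, \eqref{e:v} and Lemma \ref{l:mean}, the function $(\tilde R^\ell)^*$ is steady too. Write it as $p+\eta$, with $p$ constant or periodic and $\eta(u)\to0$ as $u\to+\infty$.

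Let $\psi_K=\sum_{k>K}\lambda(k)h_k\pi_k$. Then $0\le\psi_K\le\psi_\ell$ and, by \eqref{e:g},
\[
(\tilde R^K)^*(u)=\E\int_0^\infty\psi_K^*(u-\xi_r)\,dr .
\]
Fix $B>0$ and split the integral at the first time $r_B$ at which $u-\xi_r\le B$. The earlier part is empty if $u\le B$. Otherwise the strong Markov property bounds its expectation by
\[
(\tilde R^\ell)^*(u)-\E(\tilde R^\ell)^*(u-\xi_{r_B})=\eta(u)-\E\eta(u-\xi_{r_B}).
\]
The function $p$ has cancelled because $\xi$ stays in $d\mathbb Z$ in the lattice case. Summing over the jumps of $\xi$ gives
\begin{align*}
\Pp(u-\xi_{r_B}<B/2)&\le\int_{[0,u-B]}\Pi\bigl((u-s-B/2,\infty)\bigr)U(ds)\\
&\le C\sum_{j\ge0}\Pi\bigl((j+B/2,\infty)\bigr).
\end{align*}
This tends to zero as $B\to\infty$, since $m<\infty$. Hence the earlier part tends to zero, uniformly in $u$ and $K$.

For fixed $B$, there are $\eps_K\to0$ with $\psi_K(y)\le\eps_Ky^2$ on $[0,e^B]$. The later part is then at most $C\eps_Ke^B$. Therefore $\sup_y\tilde R^K(y)/y\to0$ as $K\to\infty$.

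To return to fixed $n$, take $0<\eps<1$. For $y=n$ large, $\Pp(|N-n|\le\eps\sqrt n)\ge\eps/2$. So some $n'$ with $|n'-n|\le\eps\sqrt n$ has $R_{n'}^K\le2\tilde R^K(n)/\eps$. By \eqref{e:lip}, $|\sigma_n^2-\sigma_{n'}^2|\le C\eps n$ with $C$ independent of $K$, and $\E V_n^K-\E V_{n'}^K=o(n)$. Thus
\[
\limsup_n\frac{R_n^K}{n}\le C\eps+\frac2\eps\sup_y\frac{\tilde R^K(y)}y .
\]
Let $K\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proposition}\label{p:suff}
Assume $(H_{\ell+1})$. If $X$ has range $\ell$ and its coefficients are not all zero, then $\sigma_n^2\asymp n$ and $(X_n-\mu_n)/\sigma_n\to\cN(0,1)$.
\end{proposition}
\begin{proof}
First, $\sigma_K>0$ for some $K\ge\ell$. Otherwise $X$ depends only on the size, for trees with at least $\ell$ leaves. Joining a leaf to such a tree at the root does not change $X$, so $X$ is constant on these trees. Joining two of them shows that the constant is zero. Joining any shape $t$ to one of them then gives $X(t)=0$. This fails for a smallest $t$ with $f(t)\ne0$.

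For such a $K$, Lemma \ref{l:mean} gives $\sigma_n^2\ge\E V_n^K\ge\sigma_K^2g_K(n)\ge cn$.

Now take any large $K$. By Lemma \ref{l:tail}, $\E V_n^K\asymp n$, and by Lemma \ref{l:mean}(ii), $V_n^K/\E V_n^K\to1$ in probability. Subtract from $X_n$ its conditional mean given the block sizes and divide by $(\E V_n^K)^{1/2}$. By the conditional Berry--Esseen theorem the result tends to $\cN(0,1)$. The conditional mean has variance $R_n^K=\sigma_n^2-\E V_n^K$. Lemma \ref{l:tail} now completes the proof on letting $K\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:main}.}
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{p:nec}. Assume (c). The means are given by Lemma \ref{l:mean}. Proposition \ref{p:suff} applies to every non-zero linear combination of the $F_{t_i}$. So $\Sigma_n/n$ is bounded and each of its limit points is positive definite. The Cram\'er--Wold device, used along subsequences, gives (b). The statement on a single shape follows from the same two propositions and Lemma \ref{l:mean}. The limit of $\sigma_n^2/n$ follows from \eqref{e:R} and Lemmas \ref{l:mean} and \ref{l:tail}.\hfill$\Box$

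\section{Regular models and arbitrary scalings}
\label{s:regular}

When the variance is not linear, a normal limit might still exist on another scale. This section settles the question for a class containing the alpha models with $\alpha<1$, the beta models with $\beta<\infty$, and every finite $\nu$ with a density.

\begin{definition}
A model is \emph{regular} if $c_0=0$ and $\nu$ has a density which on $(0,\frac12]$ equals $\sum_jb_jx^{-1-\gamma_j}+w(x)$. The sum is finite and may be empty, $\gamma_j<1$, and $\int_0^{1/2}x^r|w(x)|\,dx<\infty$ for some $r\in(0,\frac12)$.
\end{definition}

A regular model is non-lattice and has $m<\infty$. The formula
\[
\frac{\lambda(z)}2=\int_0^{1/2}\bigl(1-(1-x)^z\bigr)\nu(dx)-\sum_jb_j\frac{2^{\gamma_j-z}}{z-\gamma_j}-\int_0^{1/2}x^zw(x)\,dx
\]
continues $\lambda$ meromorphically to $\Re z>r$. The first integrand has non-negative real part. Restricting it to $[\eps,\frac12]$ and using the Riemann--Lebesgue lemma shows that
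\begin{equation}\label{e:RL}
\Re\lambda(z)\ge c\quad\text{when } r<\Re z\le2\text{ and }|\Im z|\text{ is large}.
\end{equation}
If $\Re z\ge1$ and $z\ne1$ then $\Re D_z>0$ almost everywhere. Also $\lambda'(1)=m$. So $1$ is a simple zero and the only zero in $\Re z\ge1$, and the set
\[
\mathcal Z=\{z:\lambda(z)=0,\ \tfrac12\le\Re z<1\}
\]
is finite. If it is not empty, let $\rho$ be the largest real part in $\mathcal Z$, and let $M$ be the largest multiplicity of a zero with real part $\rho$.

\begin{theorem}\label{t:regular}
Consider a regular model, and let $X=F_t$ for any shape with $|t|\ge2$.
\begin{itemize}
\item[(i)] If $\mathcal Z$ is empty, then (a), (b) and (c) of Theorem \ref{t:main} hold.
\item[(ii)] If $\rho=\frac12$, then $\sigma_n^2\sim cn(\log n)^{2M-1}$ and $(X_n-\mu_n)/\sigma_n\to\cN(0,1)$.
\item[(iii)] If $\rho>\frac12$, then $\sigma_n\asymp n^\rho(\log n)^{M-1}$ and $X_n$ is not asymptotically normal.
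\end{itemize}
\end{theorem}

Part (i) is immediate. In the strip $\frac12\le\Re z\le\frac32$ one has $|D_z|\le C|z|\ux^{1/2}$, and $1/\lambda$ is bounded outside a neighborhood of $1$. The pole at $1$ is cancelled by $D_1=0$. Thus $G$ is holomorphic with $\|G(z)\|\le C|z|$.

For the rest of the section $\mathcal Z$ is not empty. Put
\[
\tau(y)=y^\rho\log^{M-1}(2+y),\qquad
\varsigma(y)=\begin{cases}\tau(y)\log^{1/2}(2+y)&\rho=\frac12,\\ \tau(y)&\rho>\frac12.\end{cases}
\]
For $x\le1$, replacing $y$ by $xy$ multiplies either function by at most $x^\rho$. Let $\vartheta=y\,d/dy$. This operator commutes with $\delta$ and $\cL$.

\subsection{The size of the cumulants}

\begin{lemma}\label{l:size}
If $\rho=\frac12$ then $\kappa_2\sim c\varsigma^2$, and if $\rho>\frac12$ then $\kappa_2\asymp\varsigma^2$. For $y\ge1$, $i\ge0$ and $j\ge2$, with constants depending on $i,j$,
\begin{equation}\label{e:bounds}
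|\delta\vartheta^i\kappa_1|\le C\ux^\rho\tau,\qquad
|\vartheta^i\kappa_j|\le C\varsigma^j,\qquad
|\delta\vartheta^i\kappa_j|\le C\ux\,\varsigma^j .
\end{equation}
\end{lemma}
\begin{proof}
Invert \eqref{e:mellin} and move the line of integration slightly to the left of $\Re z=\rho$. This is allowed by \eqref{e:RL} and the decay of $\Gamma$, also after applying $\vartheta^i$. The pole at $1$ contributes a multiple of $y$, which $\delta$ annihilates. What remains of $\kappa_1$ is a function $\phi$ with $|\vartheta^i\phi|\le C\tau$ on $(0,\infty)$ and
\[
\phi(y)=\tau(y)\Bigl(\sum_z b_zy^{\ii\Im z}+o(1)\Bigr)\qquad(y\to\infty).
\]
The sum is over the zeros with real part $\rho$ and multiplicity $M$, and each $b_z\ne0$. The inequality
\begin{equation}\label{e:delta}
|\delta\psi(y)(x)|\le|\psi(\ux y)|+2\ux\sup_{[y/2,y]}|\vartheta\psi|
\end{equation}
gives the first bound in \eqref{e:bounds}. As $\ux^{2\rho}\le\ux$, dominated convergence gives
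\[
\cE(y)=\tau(y)^2\bigl(Q(\log y)+o(1)\bigr),\qquad Q(u)=\Bigl\|\sum_zb_ze^{\ii u\Im z}D_z\Bigr\|^2 .
\]
The trigonometric polynomial $Q$ has mean $\bar Q=\sum|b_z|^2\|D_z\|^2$. This is positive, because $D_z$ has only isolated zeros in $(0,1)$ when $z\neq1$.

The translates of $Q$ are bounded and equicontinuous. So Blackwell's renewal theorem gives $\int_{[0,B]}Q(u-s)\,U(ds)\sim\bar QB/m$ as $B\to\infty$, uniformly in $u$. Insert this in \eqref{e:var}. For $\rho=\frac12$, integration by parts gives
\[
\kappa_2^*(u)\sim\frac{\bar Q}{m(2M-1)}\,u^{2M-1}.
\]
For $\rho>\frac12$, keeping only $s\le B$, with $B$ large and fixed, gives $\kappa_2\ge c\tau^2$ for large $y$.

The other bounds follow by induction on $j$, for all $i$ at once. Every monomial in \eqref{e:cum} has at least two factors, so it is dominated by a multiple of $\ux$. This gives $|\cL\vartheta^i\kappa_j|\le C\varsigma^j$ for $y\ge1$, and the better bound $C\tau^2$ when $j=2$. For $y\le1$ the left side is $O(y^2)$. If $j\rho>1$, then \eqref{e:inv} gives
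\begin{equation}\label{e:induct}
|\vartheta^i\kappa_j(y)|\le C\varsigma(y)^j\int e^{-(j\rho-1)s}\,U(ds)+Cy\le C\varsigma(y)^j .
\end{equation}
In the remaining case, $j=2$ and $\rho=\frac12$, it gives $C\tau^2\,U[0,\log y]+Cy\le C\varsigma^2$. Finally, $|\vartheta^i\kappa_j(xy)|\le Cx\varsigma(y)^j$ for $x\le1\le y$, as one sees by treating $xy\ge1$ and $xy<1$ separately. So \eqref{e:delta} gives the last bound in \eqref{e:bounds}.
\end{proof}

Since $\sqrt y=o(\varsigma)$, the estimate \eqref{e:depo} transfers variances and limit laws between $X_N$ and $X_n$. This proves the statements about $\sigma_n$ in Theorem \ref{t:regular}.

\subsection{Zeros on the line give a normal limit}

\noindent\textbf{Proof of Theorem \ref{t:regular}(ii).}
For each fixed $x$, Lemma \ref{l:size} gives $\delta\kappa_1=o(\varsigma)$ and $\delta\kappa_2=o(\varsigma^2)$. Let $j\ge3$ and suppose that $\delta\kappa_i=o(\varsigma^i)$ for all $i<j$. Dominated convergence in \eqref{e:cum} gives $\cL\kappa_j=o(\varsigma^j)$. Dominated convergence in \eqref{e:inv}, with the bound used in \eqref{e:induct}, gives $\kappa_j=o(\varsigma^j)$, and so $\delta\kappa_j=o(\varsigma^j)$. By induction, all standardized cumulants beyond the second tend to zero.\hfill$\Box$

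\subsection{Zeros beyond the line prevent a normal limit}

\noindent\textbf{Proof of Theorem \ref{t:regular}(iii).}
Suppose that $X_n$ is asymptotically normal. By Lemma \ref{l:size}, the variables $(X_N-\kappa_1)/\sqrt{\kappa_2}$ have bounded moments of every order as $y\to\infty$. Every subsequential limit has mean $0$ and variance $1$, and is normal by convergence of types. Hence $\kappa_j=o(\tau^j)$ for $j\ge3$.

Let $S=\limsup\kappa_2/\tau^2>0$, and choose a sequence $y\to\infty$ along which this limit is attained. The derivative bounds in the proof of Lemma \ref{l:size} and the Arzel\`a--Ascoli theorem give a subsequence along which
\[
\delta\kappa_1(y)/\tau(y)\to A,\qquad \delta\kappa_2(y)/\tau(y)^2\to B
\]
pointwise on $(0,1)$. Here $|A|\le C\ux^\rho$ and $B\le C\ux$. The choice of $S$ gives
\[
B\ge SD_{2\rho}\ge c\ux .
\]
Pass to the limit in Lemma \ref{l:cumulants}(ii), using \eqref{e:bounds}. For each $j\ge2$, the coefficient of $\theta^j$ in $\exp(-\theta A-\theta^2B/2)$ has $\nu$-integral zero. The even terms with $j\geq2$ have absolute sum $O(\ux)$ for fixed $\theta$, so they may be added. Thus
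\[
\int\bigl(\cosh(\theta A)\,e^{-\theta^2B/2}-1\bigr)\,d\nu=0\qquad\text{for all real }\theta .
\]
As $2\rho>1$, there is $\eps>0$ such that $A^2\le B$ on $\{\ux\le\eps\}$ and $\nu\{\ux>\eps\}>0$. On the first set the integrand is at most zero, because $\cosh u\le e^{u^2/2}$. On the second it tends uniformly to $-1$ as $\theta\to\infty$. This is a contradiction.\hfill$\Box$

\section{The alpha and beta models}
\label{s:examples}

For these two families the problem is now to locate the zeros of $\lambda$.

\subsection{The alpha model is always normal}

\begin{theorem}\label{t:alpha}
In the alpha model with $0\le\alpha<1$, let $\mathbf F_n$ be the vector of counts of any distinct shapes with at least two leaves. Then $n^{-1/2}(\mathbf F_n-\E\mathbf F_n)\to\cN(0,\Sigma)$, where $\Sigma=\lim\Sigma_n/n$ is positive definite. For $|t|=k$,
\[
\frac{\E F_t(T_n)}n\longrightarrow P_k(t)\,\frac{\Gamma(k-\alpha)\Gamma(3-2\alpha)}{\Gamma(1-\alpha)\Gamma(k+2-2\alpha)} .
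\]
\end{theorem}
\begin{proof}
The split distribution found in \cite{Ford} is
\[
q(a,b)=\frac{\Gamma(a-\alpha)\Gamma(b-\alpha)}{\Gamma(1-\alpha)\Gamma(n-\alpha)}\binom na\Bigl(\frac\alpha2+(1-2\alpha)\frac{ab}{n(n-1)}\Bigr).
\]
Its splitting measure, identified in \cite{HMPW}, is
\[
\nu_\alpha(dx)=\Bigl(\frac\alpha2\,(x(1-x))^{-1-\alpha}+(1-2\alpha)(x(1-x))^{-\alpha}\Bigr)dx .
\]
Indeed, the beta integral gives
\[
\int x^a(1-x)^b\nu_\alpha(dx)=\frac{\Gamma(a-\alpha)\Gamma(b-\alpha)}{\Gamma(n+2-2\alpha)}\Bigl(\frac\alpha2n(n-1)+(1-2\alpha)ab\Bigr).
\]
Comparison with \eqref{e:q} shows that
\begin{equation}\label{e:alpha}
\lambda(z)=\Gamma(1-\alpha)\,\frac{z(z-1)\Gamma(z-\alpha)}{\Gamma(z+2-2\alpha)}
\end{equation}
at the integers $z\ge2$. Both sides grow polynomially on $\Re z\ge2$, so they agree everywhere by Carlson's theorem. The model is regular, and $\mathcal Z$ is empty. Apply Theorem \ref{t:regular}(i), and Lemma \ref{l:mean} with $m=\lambda'(1)$.
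\end{proof}

For $k=2$ the limit is Ford's constant $(1-\alpha)/(3-2\alpha)$. The cherry and the pitchfork together give the normal limit of \cite{KCW}.

\medskip
\begin{discussion}
For $\alpha\ge\frac12$ normality is easily destroyed. The function \eqref{e:alpha} has a simple pole at $\alpha$ with residue $-\alpha$. If $\frac12\le\alpha<\alpha'<1$, then the function $\lambda$ of the measure $\nu_\alpha+\nu_{\alpha'}$ runs from $-\infty$ to $+\infty$ on $(\alpha,\alpha')$. By Theorem \ref{t:regular}(iii), no subtree count is asymptotically normal in that model.
\end{discussion}

\subsection{The beta model has one finite threshold}

The beta model has $c_0=0$ and $\nu(dx)=x^\beta(1-x)^\beta dx$ for $-2<\beta<\infty$. For $\beta=\infty$, $\nu$ is the unit mass at $\frac12$.

\begin{theorem}\label{t:beta}
There is a number $\beta_c\in(58,59)$ such that the following holds for every count $F_t$ in the beta model.
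\begin{itemize}
\item If $\beta<\beta_c$ or $\beta=\infty$, then (a), (b) and (c) of Theorem \ref{t:main} hold.
\item If $\beta=\beta_c$, the count is asymptotically normal and $\sigma_n^2\sim cn\log n$.
\item If $\beta_c<\beta<\infty$, the count is not asymptotically normal, and $\sigma_n\asymp n^\rho$ for some $\rho=\rho(\beta)\in(\frac12,1)$.
\end{itemize}
\end{theorem}

For $\beta=\infty$ the function $G$ is constant, so (c) holds. The other beta models are regular, and the theorem follows from Theorem \ref{t:regular} and the next two lemmas. Write $a=\beta+1$. By symmetry,
\begin{equation}\label{e:beta}
\lambda(z)=2\int_0^1(x-x^z)\,x^{a-1}(1-x)^{a-1}dx .
\end{equation}
That the zeros are real for $\beta<0$ is shown in \cite{CMS}. For $\beta>-1$ the same equation occurs in \cite{JN}, where a crossing near $a=59.5$ was found numerically. It is proved here that there is no other.

\begin{lemma}
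If $-2<\beta<0$ then $\mathcal Z$ is empty.
\end{lemma}
\begin{proof}
Write $(1-x)^\beta=\sum b_jx^j$, where $b_j>0$. Then $\lambda(z)=2(z-1)S(z)$ with
\[
S(z)=\sum_{j\ge0}\frac{b_j}{(j+a+1)(j+a+z)} .
\]
The imaginary part of $S$ is non-zero off the real axis, and $S(z)>0$ for $z>-a$. It remains to consider $\frac12\le z<\gamma$, where $\gamma=-a<1$.

The term $j=0$ is then at most $-A$, where
\[
A=\frac1{(1-\gamma)(\gamma-\frac12)}\ge\max\Bigl(16,\frac2{1-\gamma}\Bigr).
\]
Log-convexity of $\Gamma$ gives $b_j\le(j+1)^\gamma/\Gamma(1+\gamma)\le1.13\,j^{\gamma-1}(j+1)$ for $j\ge1$. So the other terms add up to at most
\[
1.13\sum_{j\ge1}j^{\gamma-2}\Bigl(1+\frac3{2j-1}\Bigr)\le1.13\Bigl(\frac1{1-\gamma}+1+6\log2\Bigr)\le1.13\Bigl(\frac12+\frac{5.2}{16}\Bigr)A .
\]
This is less than $A$. Hence $S(z)<0$.
\end{proof}

\begin{lemma}
There is $a_c\in(59,60)$ such that $\mathcal Z$ is empty for $1\le a<a_c$, consists of two simple zeros with real part $\frac12$ for $a=a_c$, and has $\rho>\frac12$ and $M=1$ for $a>a_c$.
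\end{lemma}
\begin{proof}
By \eqref{e:beta}, $\lambda$ is a positive multiple of $1-e^{-\Phi_a}$, where
\[
\Phi_a(z)=\log\frac{\Gamma(2a+z)\Gamma(a+1)}{\Gamma(a+z)\Gamma(2a+1)},\qquad\Phi_a(1)=0 .
\]
Let $Y$ have the logistic law with characteristic function $(s/2)/\sinh(s/2)$. For $\Re\zeta\ge0$, the integrals of Gauss and Frullani give
\begin{equation}\label{e:Phi}
\Phi_a'(\tfrac12+\zeta)=\int_0^\infty\frac{(e^{-as}-e^{-2as})e^{-\zeta s}}{2\sinh(s/2)}\,ds=\E\log\frac{2a+\zeta+\ii Y}{a+\zeta+\ii Y}.
\end{equation}
The real part lies in $(0,\log2]$, and increases with $a$ when $\zeta$ is imaginary. In particular all zeros in $\mathcal Z$ are simple.

The product formula for $\Gamma$ and Stirling's formula show that $J(a,u)=\Re\Phi_a(\frac12+\ii u)$ increases strictly in $u\ge0$, from a negative value to $\infty$. Let $u(a)$ be its zero. In the quadrant $\Re z\ge\frac12$, $\Im z\ge0$, the set $\Re\Phi_a=0$ is therefore an arc from $1$ to $\frac12+\ii u(a)$, parameterized by $\Im z$. Along it, $\Im\Phi_a$ has derivative $|\Phi_a'|^2/\Re\Phi_a'>0$, and so increases from $0$ to
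\[
\Theta(a)=\int_0^{u(a)}\Re\Phi_a'(\tfrac12+\ii u)\,du .
\]
The three alternatives in the lemma thus correspond to $\Theta(a)<2\pi$, $\Theta(a)=2\pi$ and $\Theta(a)>2\pi$.

Since $0\le1/s-1/(2\sinh(s/2))\le s/24$, formula \eqref{e:Phi} gives
\begin{equation}\label{e:Phi2}
\Phi_a'(\tfrac12+\zeta)=\log\frac{2a+\zeta}{a+\zeta}+E,\qquad|E|\le\frac1{32a^2},\quad|\partial_aE|\le\frac1{8a^3}.
\end{equation}
Integrate from $\zeta=\frac12$ to $0$ and then to $\ii u$. At $\zeta=\ii u$ the logarithm has imaginary part $-\arctan(au/(2a^2+u^2))$. Use $\arctan w\ge\frac{23}{24}w$ for $0\le w\le8^{-1/2}$, and $\log(1+w)\ge2w/(2+w)$. This gives
\[
J(a,u)\ge\frac{23}{24}\cdot\frac{au^2}{4a^2+u^2}-\frac u{32a^2}-\frac{\log2}2 .
\]
At $u=9$ the right side exceeds $0.91-0.29-0.35$ for $1\le a\le10$, and $0.38-0.01-0.35$ for $10\le a\le50$. So $\Theta(a)<9\log2<2\pi$ for $a\le50$.

Now let $a\ge50$. The same bound gives $J(a,a/2)>0$, and \eqref{e:Phi2} gives $J(a,1)<0$. The $a$-derivative of the logarithm in \eqref{e:Phi2} is $\zeta/((2a+\zeta)(a+\zeta))$. It is non-negative for $\zeta\ge0$, and has imaginary part at least $u/(4a^2)$ for $\zeta=\ii u$ with $0\le u\le a/2$. Hence
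\[
\partial_aJ(a,u)\le-\frac{u^2}{8a^2}+\frac{u+1/2}{8a^3}<0\qquad(1\le u\le a/2).
\]
So $u(a)$ and $\Theta(a)$ are continuous and strictly increasing on $[50,\infty)$.

Finally, expand the logarithm in \eqref{e:Phi2} to third order. By Frullani's integral the remainder is at most $|\zeta|^4/(4a^4)$. So $\Phi_a(\frac12+\ii u)$ is within $u^5/(20a^4)+(u+1)/(32a^2)$ of
\[
\frac{u^2}{4a}-\frac{7u^4}{96a^3}-\frac{\log2}2+\frac1{16a}+\ii\Bigl(u\log2-\frac{u^3}{8a^2}\Bigr).
\]
With errors below $0.0005$, this gives
\[
\Phi_{59}(\tfrac12+9.08\,\ii)\approx0.0014+6.2669\,\ii,\qquad
\Phi_{60}(\tfrac12+9.12\,\ii)\approx-0.0013+6.2952\,\ii .
\]
Thus $u(59)<9.08$ and $u(60)>9.12$, and $\Theta(59)<2\pi<\Theta(60)$.
\end{proof}

\section{Normal cherries with very large variance}
\label{s:exotic}

Theorems \ref{t:main} and \ref{t:regular} suggest that a model of finite entropy has normal subtree counts exactly when $G$ is holomorphic on $\Re z>\frac12$. This is true for regular models but false in general. In this section $X_n=\cherries_n$ is the number of cherries.

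\begin{theorem}\label{t:exotic}
There is a model, with $c_0=0$ and $\nu$ a probability measure on $I=[\frac13,\frac23]$, for which $G$ has a pole in $\Re z>\frac12$ and
\[
\limsup_{n\to\infty}\frac{\log\sigma_n^2}{\log n}=2,\qquad\text{yet}\qquad\frac{\cherries_n-\mu_n}{\sigma_n}\longrightarrow\cN(0,1).
\]
\end{theorem}

The measure is built in stages. Each stage multiplies the density by a rapidly oscillating factor, in the manner of a Riesz product. This creates a new dominant zero of $\lambda$ whose contribution is nearly Gaussian.

\subsection{The contribution of a zero}

Let $\nu$ be a symmetric probability on $I$. Attach independent variables $x_v$ with law $\nu$ to the vertices of the infinite binary tree. Split $[0,1]$ recursively, dividing the interval of $v$ in the proportions $x_v,1-x_v$, and let $w_v$ be the length of that interval. Then $N$ uniform points span a tree with the law of $T_N$.

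A cherry is a vertex with exactly one point in each child interval. Given the $x_v$, the mean of $X_N$ is therefore $\sum_vx_v(1-x_v)(yw_v)^2e^{-yw_v}$. Adding a point changes the count by at most one, so the conditional variance is at most $y$, by the Poincar\'e inequality for Poisson processes. Put
\[
\chi(y,x)=x(1-x)y^2e^{-y}-\delta\kappa_1(y)(x).
\]
Since $\cL\kappa_1=\lambda(2)\pi_2$, this has $\nu$-mean zero. The sum of $\delta\kappa_1(yw_v)(x_v)$ over all $v$ telescopes to $\kappa_1(y)$. With \eqref{e:depo}, this gives
\begin{equation}\label{e:series}
\Bigl\|\cherries_n-\mu_n-\sum_v\chi(nw_v,x_v)\Bigr\|_2\le C\sqrt n
\end{equation}
with an absolute constant. Any series of this form, built from a function with $\nu$-mean zero, has orthogonal terms. For $s>\frac12$, the sum of $w_v^{2s}$ over generation $j$ is at most $(2/3)^{j(2s-1)}$. In particular, for each zero $z$ of $\lambda$ with $\Re z>\frac12$, the series
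\[
W_z=\sum_vw_v^zD_z(x_v)
\]
converges geometrically in $L^2$.

Call $\nu$ \emph{smooth} if it has a $C^\infty$ density on $\mathbb R$ vanishing outside $I$. Such a model is regular. A standard complex normal variable $Z$ is normalized by $\E|Z|^2=1$.

\begin{definition}
Let $0<\eps\le\frac1{10}$. A smooth $\nu$ is \emph{$\eps$-good} if the largest real part in $\mathcal Z$ exceeds $1-\eps$ and is attained only at two simple zeros $z\ne\bar z$, and if $W_z$ can be coupled with a standard complex normal $Z$ so that $\|W_z/\eta-Z\|_2<\eps$ for some $\eta>0$.
\end{definition}

Let $\Delta_n(\nu)$ be the $L^2$ Wasserstein distance from the law of $(\cherries_n-\mu_n)/\sigma_n$ to $\cN(0,1)$. For fixed $n\ge4$, both $\sigma_n$ and $\Delta_n$ are continuous under weak convergence of $\nu$.

\subsection{Creating a new zero}

\begin{lemma}\label{l:step}
Let $\nu$ be smooth and $0<\eps'\le\frac1{10}$. There are measures $\nu^\omega$, converging weakly to $\nu$ as $\omega\to\infty$, which are $\eps'$-good for large $\omega$. If $\nu$ is $\eps$-good with $\eps\ge\eps'$, then there are $n_0,\omega_0$ such that $\Delta_n(\nu^\omega)\le5\eps$ for all $n\ge n_0$ and $\omega\ge\omega_0$.
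\end{lemma}
\begin{proof}
\emph{Two random angles.} Choose a rotation invariant complex variable $\zeta$ with a smooth, compactly supported density, coupled with a standard complex normal $Z$ so that $\|\zeta-Z\|_2<\eps'$. In this proof put $\rho=1-\gamma$ and $\eta=\eta_0\gamma$. For $x\in I$, consider the equation
\begin{equation}\label{e:triangle}
1-x^\rho e^{\ii\theta}-(1-x)^\rho e^{\ii\theta'}=\eta\sqrt{D_{2\rho}(x)}\;\zeta .
\end{equation}
It asks for a triangle with sides $a=x^\rho$, $b=(1-x)^\rho$ and $R$, where $Re^{\ii\varphi}=1-\eta\sqrt{D_{2\rho}(x)}\,\zeta$. Fix $\eta_0>0$ so small that $a+b-R\asymp\gamma$ as $\gamma\to0$, uniformly for $x\in I$ and $\zeta$ in a disc containing its support. There are then two solutions $(\theta,\theta')$ on the torus, with
\[
\theta=\varphi\pm A,\qquad\sin^2\frac A2=\frac{(a+b-R)(R+b-a)}{4aR}.
\]
Choose between them with a fair coin. The triangle is not degenerate, so $(\theta,\theta')$ has a density $p_x$ with respect to the uniform probability on the torus, smooth in all three variables. It is even, and $p_{1-x}(\theta',\theta)=p_x(\theta,\theta')$.

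Here $\varphi=O(\gamma)$, $A\asymp\sqrt\gamma$ and $|\partial A/\partial R|\asymp\gamma^{-1/2}$. So $|\theta|$ and $|\partial\theta/\partial\Re\zeta|$ are both $\asymp\sqrt\gamma$. Thus $\theta/\sqrt\gamma$ has bounded support and bounded density, uniformly in $x$ and $\gamma$. The real numbers $e_k(x)=\E e^{\ii k\theta}$ therefore satisfy
\[
|e_k|\le1-c\min(1,k^2\gamma),\qquad e_1\ge1-C\gamma .
\]
For small $\gamma$ this gives $|e_k|\le e_1-\gamma$ for all $k$ beyond a fixed $k_0$. For $2\le k\le k_0$ one has $0<\cos k\theta\le\cos\theta-c\gamma$. Hence
\begin{equation}\label{e:gap}
|e_k(x)|\le e_1(x)-c\gamma\qquad(|k|\ge2).
\end{equation}
Fix $\gamma<\eps'$ so small that this holds and $\rho$ exceeds the real part of every zero of $\lambda$ other than $1$.

Put $\lambda_k(z)=1-2\int x^ze_k(x)\,\nu(dx)$. Then $\lambda_0=\lambda$ and $\lambda_{-k}=\lambda_k$. Taking expectations in \eqref{e:triangle} gives $\lambda_1(\rho)=0$. Since $e_1>0$ and $\nu$ has a density, this zero is simple and is the only one in $\Re z\ge\rho$. Both $\lambda_0$ and $\lambda_1$ tend to $1$ as $|\Im z|\to\infty$, uniformly for $0\le\Re z\le2$. Using \eqref{e:gap}, choose $s'\in(\frac12,\rho)$ such that, in $\Re z\ge s'$, the function $\lambda_0$ vanishes only at $1$, $\lambda_1$ vanishes only at $\rho$, and $|\lambda_k|\ge c$ for all $|k|\ge2$.

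\emph{The new measure.} Let $\nu^\omega$ be the probability proportional to
\[
p_x\bigl(\omega\log x,\ \omega\log(1-x)\bigr)\,\nu(dx).
\]
It is smooth and symmetric. Expand $p_x$ in its Fourier series, whose coefficients decay rapidly in $C^1(I)$. The integral of $x^z$ becomes a sum of integrals of $x^{z-\ii k\omega}(1-x)^{-\ii l\omega}$ against smooth weights. If $l\ne0$, the phase has second derivative at least $c\omega$ in modulus, in the variable $\log x$. By van der Corput's lemma these terms contribute $O(\omega^{-1/2})$, uniformly in $\Im z$. The terms with $l=0$ and $|\Im z-k\omega|\ge\omega/2$ contribute $O(1/\omega)$, by integration by parts. So the function $\lambda^\omega$ of the new measure satisfies
\begin{equation}\label{e:copies}
\lambda^\omega(z+\ii k\omega)=\lambda_k(z)+O(\omega^{-1/2}),
\end{equation}
uniformly for $k\in\mathbb Z$, $0\le\Re z\le2$ and $|\Im z|\le\omega/2$. The same estimates show that under $\nu^\omega$ the triple $(x,\omega\log x,\omega\log(1-x))$, with angles taken modulo $2\pi$, converges in law to $(x,\theta,\theta')$, where $x$ has law $\nu$ and is independent of $\zeta$.

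By \eqref{e:copies} and Rouch\'e's theorem, for large $\omega$ the zeros of $\lambda^\omega$ in $\Re z\ge s'$ are $1$, a simple zero $z_2=\rho+\ii\omega+o(1)$, and $\bar z_2$. The series $W_{z_2}$ has uniformly small tails in $L^2$, and uniformly bounded terms. So by \eqref{e:triangle}, $W_{z_2}/\eta$ converges in the Wasserstein distance to
\[
\sum_vw_v^\rho\,e^{\ii\Theta_v}\sqrt{D_{2\rho}(x_v)}\;\zeta_v .
\]
Here every vertex has its own independent copy of the construction, and $\Theta_v$ is a sum of angles belonging to strict ancestors of $v$. The sum $\sum_vw_v^{2\rho}D_{2\rho}(x_v)$ telescopes to $1$. Replacing each $\zeta_v$ by $Z_v$ therefore changes the series by less than $\eps'$ in $L^2$. Given all the $x_v$, the variables $e^{\ii\Theta_v}Z_v$ are independent standard complex normals. So the new series is a standard complex normal, independent of the $x_v$. This shows that $\nu^\omega$ is $\eps'$-good for large $\omega$.

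\emph{Passing from the old zero to the new one.} Suppose that $\nu$ is $\eps$-good, with zero $z$ and constant $\eta_1$. Then $\lambda^\omega$ has a simple zero $z_1\to z$. The convergence above holds jointly with $W_{z_1}\to W_z$, and $W_z$ is a function of the $x_v$. So for large $\omega$, the variables $W_{z_1}/\eta_1$ and $W_{z_2}/\eta$ can be coupled to within $\eps$ of two \emph{independent} standard complex normals.

Choose $s\in(\frac12,\Re z)$ so that $1,z,\bar z$ are the only zeros of $\lambda$ with real part at least $s$. Choose $B$ so that $|\lambda_1|\ge\frac12$ at heights beyond $\pm B$ in the strip. Invert \eqref{e:mellin} for $\nu^\omega$, and move the contour to the path which has real part $s$ between the heights $\pm(\omega-B)$, real part $s'$ outside them, and two horizontal joins. By \eqref{e:copies}, $|\lambda^\omega|\ge c$ on this path, and the poles crossed are $1$, $z_1$, $z_2$ and their conjugates. With $s''=(\rho+s')/2$, the result is
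\begin{equation}\label{e:two}
\chi(y,\cdot)=\Re\bigl(b_1y^{z_1}D_{z_1}+b_2y^{z_2}D_{z_2}\bigr)+O\bigl(y^s+|b_2|y^{s''}\bigr),
\end{equation}
uniformly in $y>0$ and large $\omega$, where $|b_1|\asymp1$ and $|b_2|\asymp|\Gamma(2-z_2)|$. To check the error, Stirling's formula bounds the integral along the path by $C(y^s+|b_2|\omega^{\rho-s'}y^{s'})$. The second term is $O(y^s)$ for $y\le\omega^2$, because $b_2$ is exponentially small in $\omega$. It is at most $|b_2|y^{s''}$ for $y\ge\omega^2$.

The error in \eqref{e:two} has $\nu^\omega$-mean zero, since the other terms do. By \eqref{e:series} and orthogonality,
\[
\cherries_n-\mu_n=\Re\bigl(b_1n^{z_1}W_{z_1}+b_2n^{z_2}W_{z_2}\bigr)+O\bigl(n^s+|b_2|n^{s''}\bigr)\quad\text{in }L^2 .
\]
Put $u_1=\eta_1|b_1n^{z_1}|$ and $u_2=\eta|b_2n^{z_2}|$. Then $\cherries_n-\mu_n$ is within $(\eps+o(1))(u_1+u_2)$ of a centered normal variable with standard deviation
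\[
\sqrt{(u_1^2+u_2^2)/2}\ge(u_1+u_2)/2 .
\]
The $o(1)$ refers to $n\to\infty$ and is uniform in large $\omega$. Standardizing at most doubles the relative error, so $\Delta_n(\nu^\omega)\le4\eps+o(1)$.
\end{proof}

\subsection{The limiting model}

\noindent\textbf{Proof of Theorem \ref{t:exotic}.}
Letting $\omega\to\infty$ in Lemma \ref{l:step} shows that an $\eps$-good measure has $\Delta_n\le5\eps$ for large $n$. By Theorem \ref{t:regular}, it also has $\sigma_n>n^{1-\eps}$ for large $n$.

The symmetric probabilities on $I$ form a compact metric space. Put $\eps_j=1/(10j)$. The aim is to choose $\eps_j$-good measures $\nu_j$, integers $4\le n_1<n_2<\cdots$, and nested closed balls $\mathcal B_j$ of positive radius centered at $\nu_j$, such that:
\begin{itemize}
\item $\Delta_n(\nu_j)\le5\eps_j$ for all $n\ge n_j$;
\item $\sigma_{n_j}>n_j^{1-\eps_j}$ throughout $\mathcal B_j$;
\item $\Delta_n<6\eps_j$ throughout $\mathcal B_{j+1}$, for $n_j\le n\le n_{j+1}$.
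\end{itemize}
Lemma \ref{l:step} provides $\nu_1$, and $n_1$ and $\mathcal B_1$ can then be chosen. By Hurwitz's theorem, $\mathcal B_1$ may be taken so small that each of its measures has a zero $z$ with $\Re z>\frac12$ and $\|D_z\|>0$. This is a pole of $G$.

Given stage $j$, apply Lemma \ref{l:step} with $\eps=\eps_j$ and $\eps'=\eps_{j+1}$. For large $\omega$, the measure $\nu_{j+1}=\nu_j^\omega$ lies in the interior of $\mathcal B_j$ and has $\Delta_n<6\eps_j$ for all $n\ge n_j$. The lemma covers $n\ge n_0$, and continuity covers the finitely many other $n$. Now choose $n_{j+1}$ large and then $\mathcal B_{j+1}$ small.

Any measure in $\bigcap_j\mathcal B_j$ has the stated properties.\hfill$\Box$

\end{document}
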